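\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Partially ample line bundles and Frobenius pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\reg{\text{reg}}
\def\Tor{\text{Tor}}
\def\Spec{\text{Spec}}
\def\Proj{\text{Proj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Serre showed that ampleness can be recognized from cohomology, and his
criterion suggests a scale of weaker positivity conditions. For a natural
number $q$, a line bundle $L$ on a projective scheme $X$ is {\it naively
$q$-ample }if each coherent sheaf $E$ satisfies
$H^i(X,E\otimes L^{\otimes m})=0$ for $i>q$ once $m$ is large enough.
Demailly-Peternell-Schneider introduced {\it uniform $q$-ampleness, }which
asks for a linear bound on how large $m$ must be \cite{DPS}. Totaro proved
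that the two notions agree in characteristic zero, and that both can be
tested on a finite list of cohomology groups of a single power of $L$
\cite[Theorems 6.2 and 7.1]{Totaro}.

This paper gives a short proof of Totaro's theorem (Theorem \ref{equiv}).
The proof applies directly to every projective scheme in characteristic
zero. It yields his exact list of groups, and also his estimate for the
slope of the linear bound (Theorem \ref{slope}).

The main step is a vanishing theorem in characteristic $p$, due to Arapura
for smooth varieties \cite[Theorem 5.4]{ArapuraPart} and to Totaro for
singular ones \cite[Theorem 5.1]{Totaro}. Their proofs construct a
resolution of the diagonal in $X\times X$ and pull it back by the Frobenius
morphism $F$ on one factor. Since $F$ is not flat on a singular scheme,
Totaro needs a computation of Hochschild homology to see that the pullback
remains exact. We push forward instead. By the projection formula,
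$$H^i(X,L^{\otimes p}\otimes M)\cong H^i(X,L\otimes F_*M).$$
If $M$ has Castelnuovo-Mumford regularity at most $p$, then $F_*M$ has
regularity at most $\dim(X)+1$. So the first terms of a resolution of
$F_*M$ can be built from a finite list of line bundles which does not
depend on $M$, and it is enough to test $L$ against that list.

As a result, we have no need for the resolution of the diagonal, the
subadditivity of regularity, or Hochschild homology
\cite[sections 2--4]{Totaro}. Backelin's theorem on Veronese subrings and
the passage to the underlying reduced scheme \cite[section 7]{Totaro} drop
out as well.

Both halves of the argument have precedents. Keeler bounded the regularity
of Frobenius pushforwards by the same calculation in his work on Fujita's
conjecture \cite[Lemma 3.2]{KeelerFujita}. Over a Koszul algebra, the
resolutions we use are due to Avramov-Eisenbud \cite{AE}, and Polishchuk
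gave a proof in terms of sheaves \cite[section 5]{Polishchuk}. Our
contribution is to put these two ideas together; we prove the forms of them
that we need. To return to characteristic zero we follow Totaro's strategy,
in which the prime number theorem supplies a suitable prime for each power
of $L$. Serre vanishing takes the place of his tensor product estimate in
that step.

\section{Notation}
\label{notation}

A {\it standard graded algebra }over a field $k$ is a commutative graded
algebra $A$ with $A_0=k$ which is generated by finitely many elements of
degree 1. Every projective $k$-scheme with a very ample line bundle has the
form $(\Proj(A),O(1))$ for such an $A$. We write $n$ for the dimension of
$X=\Proj(A)$. Fix a natural number $q$. Our vanishing statements are
trivial for $q\geq n$, and so we assume $q<n$ in their proofs.

For a finitely generated graded $A$-module $\Gamma$, the $j$th term of the
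minimal free resolution of $\Gamma$ is $A\otimes_k\Tor_j^A(\Gamma,k)$. Let
$$D_j(A)=\{ d: \Tor_j^A(k,k)_d\neq 0\} ,$$
a finite set of natural numbers, and let $\delta(A)$ be the largest element
of $D_0(A)\cup\cdots\cup D_n(A)$. We consider the following finite set of
conditions on a line bundle $V$ on $X$:
\begin{equation*}
H^{q+1+j}(X,V(-d))=0\quad\text{for }0\leq j<n-q\text{ and }d\in D_j(A).
\tag{$T_q$}
\end{equation*}

Here is the relation with the definitions in \cite{Totaro}. Suppose that
$X$ is a projective scheme of dimension $n>0$ for which $k=O(X)$ is a field.
A very ample line bundle $O(1)$ is {\it Koszul-ample }if, over the ring
$A=\oplus_{d\geq 0}H^0(X,O(d))$, the module $k$ has a graded free resolution
whose $j$th term is generated in degree $j$ for $j\leq 2n$. Then $A$ is
standard graded (by the case $j=1$), $X=\Proj(A)$, and
$D_j(A)\subset\{j\}$ for $j\leq 2n$. In this setting, $L$ is
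{\it $q$-T-ample }if there is an $N>0$ with
$$H^{q+1+j}(X,L^{\otimes N}(-n-1-j))=0\quad\text{for }0\leq j<n-q.$$
For such an $N$, the line bundle $L^{\otimes N}(-n-1)$ satisfies $T_q$.

A coherent sheaf $G$ is {\it $e$-regular }if $H^i(X,G(e-i))=0$ for all
$i>0$, and $\reg(G)$ is the infimum of such integers $e$. We use Mumford's
lemma that an $e$-regular sheaf is $(e+1)$-regular
\cite[Theorem 1.8.3]{Lazarsfeld}. Regularity, the sets $D_j(A)$, and the
vanishing of cohomology or Tor groups are all unaffected by extending the
field $k$.

\section{Resolutions of regular sheaves}

In this section we show that $T_q$ controls the cohomology of $V\otimes G$
for all 0-regular sheaves $G$ at once. Lemma \ref{resolution} is a form of
the Avramov-Eisenbud theorem that makes no Koszul assumption. Versions of
both lemmas with twists depending on $\reg(O_X)$ appear in
\cite[Corollary 3.2]{ArapuraFrob} and \cite[section 2]{KeelerFilters}.

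Let $X=\Proj(A)$ for a standard graded $k$-algebra $A$. Both proofs use
Mumford's method of restricting to a hyperplane. Suppose that $k$ is
infinite, and let $G$ be a 0-regular sheaf. A general element $x\in A_1$
vanishes at no associated point of $G$, and so it gives exact sequences
\begin{equation*}
0\arrow G(s-1)\stackrel{x}{\longrightarrow} G(s)\arrow G'(s)\arrow 0
\tag{1}
\end{equation*}
for all integers $s$. The sheaf $G'$ is 0-regular, because $H^i(X,G'(-i))$
lies between $H^i(X,G(-i))$ and $H^{i+1}(X,G(-i-1))$ in the long exact
sequence. Either $G'$ is zero or its support has smaller dimension than
that of $G$.

\begin{lemma}
\label{resolution}
Every 0-regular coherent sheaf $G$ on $X$ has a resolution
$$\cdots\arrow P_1\arrow P_0\arrow G\arrow 0$$
in which $P_j$ is a finite direct sum of line bundles $O(-d)$ with
$d\in D_j(A)$.
\end{lemma}

{\bf Proof. }The graded $A$-module $\Gamma=\oplus_{s\geq 0}H^0(X,G(s))$ is
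finitely generated, and its associated sheaf is $G$. It suffices to show
that $\Tor_j^A(\Gamma,k)_d=0$ for $d\notin D_j(A)$, since we can then
sheafify the minimal resolution of $\Gamma$. To show this, we may assume
that $k$ is infinite. We use induction on the dimension of the support,
starting from $G=0$.

Let $\Gamma'=\oplus_{s\geq 0}H^0(X,G'(s))$. Since $H^1(X,G(s-1))=0$ for
$s\geq 0$, taking sections in (1) gives exact sequences of graded modules
\begin{gather*}
0\arrow \Gamma(-1)\stackrel{x}{\longrightarrow}\Gamma\arrow
\Gamma/x\Gamma\arrow 0,\\
0\arrow W\arrow \Gamma/x\Gamma\arrow \Gamma'\arrow 0.
\end{gather*}
Here $W$ is $H^0(X,G(-1))$ placed in degree zero, and so it is a direct sum
of copies of the $A$-module $k$.

Let $d\notin D_j(A)$. The functor $\Tor_j^A(-,k)_d$ vanishes on $W$ by
definition of $D_j(A)$, and on $\Gamma'$ by induction. By the second
sequence, it vanishes on $\Gamma/x\Gamma$. Now $x$ acts as zero on $k$,
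hence on $\Tor_j^A(\Gamma,k)$. So the first sequence shows that
$\Tor_j^A(\Gamma,k)_d$ injects into $\Tor_j^A(\Gamma/x\Gamma,k)_d=0$. \qed

\begin{lemma}
\label{test}
If a line bundle $V$ on $X$ satisfies $T_q$, then $H^i(X,V\otimes G)=0$ for
all $i>q$ and all 0-regular coherent sheaves $G$.
\end{lemma}

{\bf Proof. }We may assume that $k$ is infinite. Tensor the resolution in
Lemma \ref{resolution} with $V$. We have $H^{q+1+j}(X,V\otimes P_j)=0$ for
$0\leq j<n-q$, by $T_q$. Breaking the resolution into short exact sequences,
we find that $H^{q+1}(X,V\otimes G)$ injects into $H^{n+1}$ of a coherent
sheaf, which is zero. This is the case $i=q+1$.

Suppose the lemma holds for some $i$ and all $G$. For $s\geq 0$, the sheaf
$G'(s)$ in (1) is 0-regular, and so $H^i(X,V\otimes G'(s))=0$. We therefore
have injections
$$H^{i+1}(X,V\otimes G)\hookrightarrow H^{i+1}(X,V\otimes G(1))
\hookrightarrow H^{i+1}(X,V\otimes G(2))\hookrightarrow\cdots.$$
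These groups are eventually zero by Serre vanishing, which proves the lemma
for $i+1$. \qed

\section{Frobenius pushforwards}

We now deduce the Arapura-Totaro vanishing theorem. The statement in
\cite[Theorem 5.1]{Totaro} is the case where $O(1)$ is Koszul-ample.

\begin{theorem}
\label{van}
Let $A$ be a standard graded algebra over a field $k$ of characteristic
$p>0$, and let $X=\Proj(A)$ have dimension $n$. Let $L$ be a line bundle
such that $L(-n-1)$ satisfies $T_q$, and let $b\geq 0$. Then
$$H^i(X,L^{\otimes p^b}\otimes M)=0$$
for all $i>q$ and all $p^b$-regular coherent sheaves $M$.
\end{theorem}

{\bf Proof. }We may assume that $k$ is algebraically closed. Then the $b$th
iterate $f:X\arrow X$ of the absolute Frobenius morphism is finite, so $f_*$
preserves coherence and cohomology groups. Also, $f^*$ raises each line
bundle to the power $p^b$. Let $G=(f_*M)(n+1)$. For $1\leq i\leq n$, the
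projection formula gives
$$H^i(X,G(-i))\cong H^i(X,M(p^b(n+1-i))).$$
This group is zero, since $M$ is $p^b$-regular and $p^b(n+1-i)\geq p^b$.
Thus $G$ is 0-regular. By the projection formula and Lemma \ref{test},
$$H^i(X,L^{\otimes p^b}\otimes M)\cong H^i(X,L\otimes f_*M)
=H^i(X,L(-n-1)\otimes G)=0$$
for $i>q$. \qed

\section{Vanishing in characteristic zero}

The next result extends \cite[Theorem 6.3]{Totaro} from Koszul-ample line
bundles to arbitrary projective embeddings. As in Totaro's proof, we study
$L^{\otimes m}$ by reducing modulo a prime slightly less than $m/N$.

\begin{theorem}
\label{slope}
Let $A$ be a standard graded algebra over a field $k$ of characteristic
zero, and let $X=\Proj(A)$ have dimension $n$. Let $L$ be a line bundle and
$N$ a positive integer such that $L^{\otimes N}(-n-1)$ satisfies $T_q$. Then
for each real number $\lambda>N$ there is an $m_1>0$ such that
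$$H^i(X,E\otimes L^{\otimes m})=0$$
whenever $E$ is coherent, $i>q$, and
$m\geq\max\{m_1,\lambda\,\reg(E)\}$.
\end{theorem}

{\bf Proof. }We first choose a model of $X$, independent of $m$ and $E$. Fix
$r>0$ with $L(r)$ ample, and let
\begin{equation*}
Q_n\arrow\cdots\arrow Q_0\arrow k\arrow 0
\tag{2}
\end{equation*}
be the beginning of the minimal free resolution of $k$ over $A$. These data
are defined over a finitely generated subring $R\subset k$
\cite[section 8]{EGA}. That is, they come by base change from a graded
$R$-algebra $A_R$ with finitely many generators, all of degree 1, a complex
$Q_{n,R}\arrow\cdots\arrow Q_{0,R}\arrow R\arrow 0$ with each $Q_{j,R}$
graded free over $A_R$, and a line bundle $L_R$ on $X_R=\Proj(A_R)$ with
$L_R(r)$ ample. Write $A_t$ and $X_t$ for the fibers over a point
$t\in\Spec(R)$.

By inverting a nonzero element of $R$, we arrange three things. First, $A_R$
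is flat over $R$, by generic flatness. So $X_R$ is flat over $R$, and its
fibers have dimension $n$. Second, the model of (2) is exact: its homology
modules are $R$-torsion and finitely generated over $A_R$, hence killed by
one nonzero element of $R$. Third, the finitely many vanishings assumed for
$L^{\otimes N}(-n-1)$ hold on every $X_t$, by upper semicontinuity of
cohomology \cite[Theorem III.12.8]{Hartshorne}.

An exact sequence of flat $R$-modules which ends in zero on the right stays
exact under any base change. Applied to the model of (2), this shows that
$D_j(A_t)\subset D_j(A)$ for $j\leq n$. Therefore
\begin{equation*}
L^{\otimes N}(-n-1)\text{ satisfies }T_q\text{ on every fiber }X_t.
\tag{3}
\end{equation*}
Next, by Serre vanishing for the ample line bundle $L_R(r)$, there is an
$a_0>0$ such that $L_R^{\otimes a}(ra-i)$ has no higher cohomology on $X_R$
for $a\geq a_0$ and $1\leq i\leq n$. The remark on flat modules, applied to
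\v{C}ech complexes, gives the same vanishing on the fibers. Therefore
\begin{equation*}
L^{\otimes a}\text{ is }ra\text{-regular on every fiber }X_t,
\text{ for all }a\geq a_0.
\tag{4}
\end{equation*}

Now let $m$ be large. Let $p$ be the largest prime with $Np\leq m-a_0$, and
write $m=Np+a$, so that $a\geq a_0$. The prime number theorem implies that
the ratio of consecutive primes tends to 1. Hence $p/m\arrow 1/N$ and
$a/m\arrow 0$ as $m\arrow\infty$. All but finitely many primes occur as
residue characteristics of $R$, and so for $m$ large there is a point
$t\in\Spec(R)$ of characteristic $p$.

For any integer $s\leq p-ra$, the sheaf $M=L^{\otimes a}(-s)$ is $p$-regular
on $X_t$, by (4). By (3), we can apply Theorem \ref{van} to $L^{\otimes N}$
and $M$, with $b=1$. It says that $H^i(X_t,L^{\otimes m}(-s))=0$ for $i>q$.
Semicontinuity carries this to the generic fiber, and so
$$H^i(X,L^{\otimes m}(-s))=0\quad\text{for }i>q\text{ and }s\leq p-ra.$$

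In particular, for $e=p-ra-\delta(A)$, the line bundle $L^{\otimes m}(-e)$
satisfies $T_q$ on $X$. Lemma \ref{test}, with $G=E(e)$, shows that
$H^i(X,E\otimes L^{\otimes m})=0$ whenever $i>q$ and $\reg(E)\leq e$.
Finally, $e/m$ tends to $1/N$, which is greater than $1/\lambda$. So
$e\geq m/\lambda$ for all $m$ beyond some $m_1$, and this $m_1$ does not
depend on $E$. \qed

\section{Characterizations of $q$-ampleness}

We conclude with Totaro's two equivalences
\cite[Theorems 6.2 and 7.1]{Totaro}, which can now be proved together.

\begin{theorem}
\label{equiv}
Fix a natural number $q$ and an ample line bundle $O(1)$ on a projective
scheme $X$ over a field of characteristic zero. There is a positive integer
$C$ for which the following conditions on a line bundle $L$ are equivalent.

(1) For some $N>0$, the groups $H^i(X,L^{\otimes N}(-j))$ with $i>q$ and
$1\leq j\leq C$ all vanish.

(2) $L$ is naively $q$-ample.

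(3) $L$ is uniformly $q$-ample: for some $\lambda>0$, the groups
$H^i(X,L^{\otimes m}(-j))$ with $i>q$, $j>0$ and $m\geq\lambda j$ all vanish.

If $O(X)$ is a field and $O(1)$ is Koszul-ample, then they are also
equivalent to:

(4) $L$ is $q$-T-ample.
\end{theorem}

{\bf Proof. }Whatever the value of $C$, each of (2) and (3) implies both (1)
and (4), by taking $N$ large. It remains to deduce (2) and (3) from either
(1) or (4).

Let $n=\dim(X)$. Choose $h>0$ with $O(h)$ very ample, let $A$ be the
homogeneous coordinate ring of the resulting embedding, and set
$C=h(n+1+\delta(A))$. Then (1) implies the hypothesis of Theorem
\ref{slope}, with $O(h)$ as the polarization. If we assume (4) instead, then
the hypothesis holds with $h=1$ and $A=\oplus_{d\geq 0}H^0(X,O(d))$, as noted
in section \ref{notation}.

In both cases, Theorem \ref{slope} gives (2) at once. For (3), measure
regularity with respect to $O(h)$, and choose $c\geq 0$ such that $O(-u)$ is
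$c$-regular for $0\leq u<h$. Writing a positive integer $j$ as $hv+u$, we see
that $\reg(O(-j))\leq c+v\leq (c+1)j$. Theorem \ref{slope}, with slope $2N$,
now shows that $H^i(X,L^{\otimes m}(-j))=0$ for $i>q$ and
$m\geq \max\{m_1,2N(c+1)\}\, j$. \qed

\end{document}
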